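\documentclass[10pt]{amsart}
\usepackage[mathscr]{euscript}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\oK}{\overline{K}}

\title{Undecidability of the Unavoidable Induced Subgraphs of Large $k$-Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramsey's Theorem has analogues for connected and for 2-connected graphs, which describe the induced subgraphs present in all sufficiently large graphs of that connectivity.
We show that no effective description exists for any higher connectivity.
Call a finite set of graphs $k$-unavoidable if every sufficiently large $k$-connected graph contains one of its members as an induced subgraph.
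We prove that there is an algorithm recognizing the $k$-unavoidable sets if and only if $k\le 2$.
Thus the problem of classifying these sets, whose study was begun by Fujisawa, Plummer, and Saito, has no effective solution for any $k\ge3$.
The problem is undecidable even for very small sets: for five connected graphs when $k$ is part of the input, and for six connected graphs for each of infinitely many fixed values of~$k$.
\end{abstract}

\maketitle

\section{Introduction}

Undefined terminology follows Diestel~\cite{diestel}.
Graphs are finite and simple, and they are counted up to isomorphism.
We borrow a verb from Allred, Ding, and Oporowski~\cite{ado}: a graph $G$ \emph{conduces} $H$ if some induced subgraph of $G$ is isomorphic to~$H$.
A graph is \emph{$\HH$-free} if it conduces no member of the set~$\HH$.

The study of unavoidable induced subgraphs begins with the following result.

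\begin{theorem}[Ramsey~\cite{ramsey}]\label{thm:ramsey}
For all positive integers $a$ and $b$, there is a least integer $R(a,b)$ such that every graph of order at least $R(a,b)$ conduces $K_a$ or the edgeless graph~$\oK_b$.
\end{theorem}

Its counterpart for connected graphs has three outcomes.

\begin{theorem}[Proposition 9.4.1 of~\cite{diestel}]\label{thm:conn}
For every positive integer $r$, every sufficiently large connected graph conduces $K_r$, $K_{1,r}$, or a path of order~$r$.
\end{theorem}

The counterpart for 2-connected graphs involves three families.
The family $\KK_{2,r}$ consists of the subdivisions of $K_{2,r}$, and $\KK_{2,r}^+$ consists of the same graphs with an edge added between their two vertices of degree~$r$.
A \emph{clean ladder} is a graph whose vertex set is partitioned into two induced paths $x_1\dots x_p$ and $y_1\dots y_q$ such that $x_1y_1$ and $x_py_q$ are edges, and any two edges $x_iy_j$ and $x_{i'}y_{j'}$ with $i<i'$ and $j>j'$ satisfy $i'=i+1$ and $j=j'+1$.

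\begin{theorem}[Allred, Ding, and Oporowski~\cite{ado}]\label{thm:ado}
For every integer $r\ge3$, every sufficiently large $2$-connected graph conduces $K_r$, a clean ladder of order at least $r$, or a member of $\KK_{2,r}\cup\KK_{2,r}^+$.
\end{theorem}

For other containment relations, the sequence continues.
There are theorems of this kind for 3-connected and internally 4-connected graphs under topological minors~\cite{oot} and under parallel minors~\cite{cdov}.
This paper asks whether the sequence continues for induced subgraphs.
One cannot insist that the outcomes be 3-connected, because a 3-connected cubic graph conduces no 3-connected graph other than itself.
That observation, however, leaves the underlying question untouched: which induced subgraphs must a large 3-connected graph have?

To make the question precise, call a finite set $\HH$ of graphs \emph{$k$-unavoidable} if every sufficiently large $k$-connected graph conduces a member of $\HH$, that is, if only finitely many $k$-connected graphs are $\HH$-free.
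Fujisawa, Plummer, and Saito~\cite{fps} began the classification of the $k$-unavoidable sets of connected graphs, and settled the sets with at most two members for $k\le 6$.
The 3-unavoidable triples have been studied in a series of papers that includes~\cite{effps}.
See~\cite{ef} for an account of this work and of the corresponding problem for connected graphs of minimum degree at least three.

Our main result says that Theorem~\ref{thm:ado} yields an effective classification for $k=2$, and that there is none for any larger~$k$.
Recall that a set is $\Sigma_2$ if it is defined by a formula $\exists x\,\forall y\,\varphi$ with $\varphi$ decidable, and is \emph{$\Sigma_2$-complete} if, in addition, every $\Sigma_2$ set is many-one reducible to it.
Neither a $\Sigma_2$-complete set nor its complement is recursively enumerable~\cite{soare}.

\begin{theorem}\label{thm:main}
Let $k$ be a positive integer.
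There is an algorithm that decides whether a given finite set of graphs is $k$-unavoidable if and only if $k\le2$.
Moreover, for each $k\ge3$ there is a finite set $\HH_k$ of connected graphs, whose size does not depend on $k$, such that the set of connected graphs $V$ for which $\HH_k\cup\{V\}$ is $k$-unavoidable is $\Sigma_2$-complete.
\end{theorem}

The sets $\HH_k$ are enormous, so one might still hope to classify all small unavoidable sets.
The second result shows that undecidability begins soon after the pairs and triples that have been studied so far.

\begin{theorem}\label{thm:five}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is no algorithm that, given $k$ and five connected graphs, decides whether these graphs form a $k$-unavoidable set.
\item For infinitely many $k$, there is a set $\FF$ of five connected graphs such that the set of connected graphs $V$ for which $\FF\cup\{V\}$ is $k$-unavoidable is $\Sigma_2$-complete.
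\end{enumerate}
\end{theorem}

The positive half of Theorem~\ref{thm:main} parallels the work of Brignall, Choi, Jeong, and Oum~\cite{bcjo}, who used a Ramsey-type theorem to decide whether infinitely many prime graphs are $\HH$-free.
For the negative half, the idea of encoding computation by forbidden induced subgraphs is not new.
Braunfeld~\cite{braunfeld} and Carter and Trotignon~\cite{ct} used tilings to prove that other questions about hereditary classes are undecidable.
Our encoding uses Minsky's representation of counters by prime powers~\cite{minsky}, and its growing layers are in the spirit of Robinson's hyperbolic tilings~\cite{robinson}.
The reduction to five graphs is a separate, extremal argument.
It uses the connectivity to force a bounded but very rich subgraph, in whose presence one forbidden graph does the work of arbitrarily many.
We make no attempt to optimize any constant other than the number of graphs.

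We need a little more notation.
We write $|G|$, $\alpha(G)$, and $\omega(G)$ for the order, the independence number, and the clique number of~$G$.
The disjoint union of $G$ and $H$ is $G+H$, and their \emph{join} $G\vee H$ is obtained from $G+H$ by adding all edges between $G$ and~$H$.
A vertex is \emph{complete} to a set if it is adjacent to all members of the set, and is \emph{universal} if it is adjacent to all other vertices.
A graph is \emph{subcubic} if its maximum degree is at most three.
It is \emph{anticonnected} if its complement is connected, and its \emph{anticomponents} are its maximal anticonnected induced subgraphs.
We will often use the fact that an anticonnected induced subgraph of $G\vee H$ lies in $G$ or in~$H$.

Section~\ref{sec:low} deals with $k\le2$.
In Section~\ref{sec:tower}, we turn the runs of a counter machine into colored graphs called towers.
In Section~\ref{sec:cubic}, we remove the colors and characterize the resulting cubic graphs by finitely many forbidden induced subgraphs.
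Section~\ref{sec:apex} raises the connectivity, and Section~\ref{sec:five} reduces the number of forbidden graphs to five.
Section~\ref{sec:proof} assembles these results and records some consequences.

\section{Graphs of Low Connectivity}\label{sec:low}

This section supplies the algorithm for $k\le2$.
We use the following result of Courcelle, which combines the effective Filtering and Semi-Linearity Theorems of~\cite{ce}.

\begin{theorem}[see~\cite{ce}]\label{thm:mso}
There is an algorithm that, given an integer $w$ and a monadic second-order sentence $\varphi$, decides whether infinitely many graphs of tree-width at most $w$ satisfy~$\varphi$.
\end{theorem}

\begin{lemma}\label{lem:ladder}
A clean ladder of order at least three is $2$-connected and has tree-width at most three.
\end{lemma}

\begin{proof}
The two paths and the edges $x_1y_1$ and $x_py_q$ form a Hamilton cycle, so the ladder is 2-connected.

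Let $j(0)=1$, and for $1\le i\le p$ let $j(i)$ be the largest $j$ such that $y_j$ has a neighbor in $\{x_1,\dots,x_i\}$.
For $1\le i\le p$ and $j(i-1)\le j\le j(i)$, let $B_{i,j}=\{x_{i-1},x_i,y_{j-1},y_j\}$, omitting terms with index zero.
In the lexicographic order of these sets, both indices are non-decreasing, so the sets containing a given vertex are consecutive.
The sets cover the edges of the two paths.
An edge $x_iy_j$ with $j\ge j(i-1)$ lies in $B_{i,j}$.
If $j<j(i-1)$, then $j=j(i-1)-1$ by the definition of a clean ladder, and the edge lies in $B_{i,j(i-1)}$.
So we have a path-decomposition of width at most three.
\end{proof}

\begin{lemma}\label{lem:low}
For $k\in\{1,2\}$, there is an algorithm that decides whether a finite set $\HH$ is $k$-unavoidable.
\end{lemma}

\begin{proof}
We claim that $\HH$ is $k$-unavoidable if and only if it contains a complete graph and only finitely many $k$-connected $\HH$-free graphs have tree-width at most three.
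Both conditions are clearly necessary.
Suppose they hold, and choose $r\ge3$ larger than the order of the complete graph and the orders of these finitely many graphs.
By Theorems~\ref{thm:conn} and~\ref{thm:ado} and Lemma~\ref{lem:ladder}, every sufficiently large $k$-connected graph conduces $K_r$ or a $k$-connected graph of order at least $r$ and tree-width at most three.
In both cases it conduces a member of~$\HH$.

The property of being $k$-connected and $\HH$-free is expressed by a monadic second-order sentence that is computable from~$\HH$.
The conclusion now follows from Theorem~\ref{thm:mso}.
\end{proof}

\section{From a Counter Machine to a Tower}\label{sec:tower}

Here we represent the runs of a fixed machine by colored cubic graphs that are defined by local conditions.

A \emph{counter machine} has finitely many states, among them a start state and a different stop state, counters $1,\dots,d$ that are initially zero, and finitely many instructions.
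Each instruction has a source state, a target state, and one of three actions on a counter.
An \emph{increment} adds one.
A \emph{decrement} subtracts one and can be executed only if the counter is positive.
A \emph{test} changes nothing and can be executed only if the counter is zero.
A \emph{run} is a sequence of instructions that can be executed in order and leads from the start state to the stop state.
Every computable function is computed by a deterministic counter machine~\cite{minsky}.

Fix a decidable relation $Q$ on pairs of positive integers such that
\[
S=\{e : Q(e,n)\text{ holds for all but finitely many }n\}
\]
is $\Sigma_2$-complete.
For instance, let $Q(e,n)$ say that no new element enters the $e$th recursively enumerable set at stage~$n$.
Then $S$ is the set of indices of finite sets, which is $\Sigma_2$-complete~\cite{soare}.

We fix a machine that works as follows.
It first increments a counter an arbitrary positive number $n$ of times, and from then on it is deterministic.
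For each $e=1,\dots,n$ in turn, it evaluates $Q(e,n)$.
If $Q(e,n)$ holds, it sets counter~1 to $e-1$, and then applies to this counter an increment $\mathsf a$, a decrement $\mathsf b$ repeated $e$ times, and a test~$\mathsf c$.
These three instructions are used nowhere else.
After treating $e=n$, the machine stops.
Thus there is exactly one run $\rho_n$ for each $n$, it has at least $n$ instructions, and
\begin{equation}\label{eq:display}
\rho_n\text{ contains the consecutive instructions }\mathsf a\,\mathsf b^e\,\mathsf c
\quad\text{if and only if}\quad e\le n\text{ and }Q(e,n)\text{ holds.}
\end{equation}

Fix primes $2=p_1<p_2<\dots<p_d<p$.
If the counters hold $c_1,\dots,c_d$ after $i$ instructions, then the \emph{code} at that moment is $p^{i+1}p_1^{c_1}\cdots p_d^{c_d}$.
A \emph{move} is an instruction together with a triple $(x,y,\mu)$, where the triples allowed for an instruction acting on counter $j$ are
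\[
(1,1,pp_j)\ \text{ for an increment},\qquad
(p_j,p_j,p/p_j)\ \text{ for a decrement},\qquad
(x,p_j,p),\ 1\le x<p_j,\ \text{ for a test}.
\]
The action of an instruction is possible at code $N$ if and only if one of its moves satisfies $N\equiv x\pmod y$.
This move is then unique, the new code is $\mu N$, and $N=x+my$ for some $m\ge1$, since $x\le y<p\le N$.
For every move, $\mu>1$, and both $\mu x$ and $\mu y$ are multiples of~$p$.
As $p_1=2$, each of $\mathsf a$, $\mathsf b$, and $\mathsf c$ has just one move.

Next, we define a finite set of colors.
Each color is either \emph{up} or \emph{down}, carries a state, and may be \emph{marked}.
A colored vertex inherits these attributes.
There are two \emph{top} colors, which are down and carry the start state, and two \emph{bottom} colors, which are up and carry the stop state.
One color in each of these pairs is marked.
Each move $\theta$ with triple $(x,y,\mu)$ has two sequences of new, distinct colors, called its \emph{blocks}.
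The \emph{lead block} has $x$ up colors followed by $\mu x$ down colors, and the \emph{ordinary block} has $y$ up colors followed by $\mu y$ down colors.
The up colors carry the source state of $\theta$, and the down colors carry its target state.
The marked colors of $\theta$ are the last up color and the first down color of the lead block.

Let $J$ be a connected cubic graph with colored vertices and a specified perfect matching.
The edges of the matching are \emph{vertical}.
The other edges are \emph{horizontal}, and the cycles they form are \emph{layers}.
Two distinct down vertices are \emph{consecutive} if they are joined by a horizontal path that contains no other down vertex, and similarly for up vertices.
We call $J$ a \emph{tower} if the following hold.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Every layer is of one of three kinds. A \emph{top layer} has exactly $p$ vertices, all with top colors, and exactly one of them is marked. A \emph{bottom layer} has only bottom colors. The colors of a \emph{$\theta$-layer}, read in one of the two directions, form a cyclic concatenation of blocks of the move~$\theta$.
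\item\label{T2} Every vertical edge joins a down vertex to an up vertex with the same state, and both ends or neither are marked.
\item\label{T3} The vertical edges at two consecutive down vertices lead to consecutive up vertices.
\end{enumerate}

\begin{lemma}\label{lem:tower}
The layers of a tower can be numbered $L_0,\dots,L_{\ell+1}$ so that $L_0$ is a top layer, $L_{\ell+1}$ is a bottom layer, the vertical edges match the down vertices of $L_i$ with the up vertices of $L_{i+1}$ in cyclic order, and $L_i$ is a $\theta_i$-layer for $1\le i\le\ell$, where $\theta_1,\dots,\theta_\ell$ are the moves of a run.
Each of $L_1,\dots,L_\ell$ has exactly one lead block and at least one ordinary block.
Conversely, every run arises in this way from at least one tower, and from only finitely many.
\end{lemma}

\begin{proof}
Let $L$ be a layer that is not a bottom layer.
It has at least $p\ge3$ down vertices.
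By~\ref{T3}, the vertical edges map them injectively to up vertices of a single layer $L'$, and each image is consecutive with two other images.
An up vertex is consecutive with at most two others.
Hence the images are all the up vertices of $L'$, and the map preserves cyclic order.
Call $L'$ the successor of~$L$.

Every layer that is not a top layer is the successor of exactly one layer.
Since the tower is connected, the successor relation arranges its layers in a directed path or a directed cycle.
In a directed cycle, every layer would be made of blocks, and so would have more down vertices than up vertices.
This is impossible by~\ref{T2}.
So the layers form a path $L_0,\dots,L_{\ell+1}$ from a top layer to a bottom layer, and each intermediate $L_i$ is a $\theta_i$-layer for some move~$\theta_i$.

The layer $L_0$ has one marked vertex.
By~\ref{T2} and induction, each intermediate layer has one marked up vertex, hence one lead block, and hence one marked down vertex.
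Let $N_i$ be the number of down vertices of $L_i$, so that $N_0=p$ is the initial code.
If $\theta_i$ has triple $(x,y,\mu)$ and $L_i$ has $m$ ordinary blocks, then $N_{i-1}=x+my$ and $N_i=\mu N_{i-1}$.
By induction, the action of $\theta_i$ is possible, $m\ge1$, and $N_i$ is the code after $i$ instructions.
The states agree by~\ref{T2}, so we have a run.

Conversely, given a run with codes $N_0,\dots,N_\ell$, take a top layer, a $\theta_i$-layer with one lead block and $N_{i-1}$ up vertices for each $i$, and a bottom layer with $N_\ell$ vertices, one of them marked.
Match successive layers in cyclic order, starting at the marked vertices.
The result is a tower.
The order of a tower is determined by its run, which proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:planar}
Every tower is planar and $3$-connected.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tower}, the layers can be drawn as concentric circles so that no edges cross.
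Since a tower is cubic, it remains to show that it has no edge-cut with at most two edges.
Suppose it has one.
Successive layers are joined by at least three edges, so some layer $L$ meets both sides of the cut.
The cut then consists of two edges of~$L$.
Thus all up vertices of $L$ are on one side, and so are all its down vertices.
It follows that $L$ is the union of a path of up vertices and a path of down vertices.
But a layer with vertices of both kinds has at least two blocks, a contradiction.
\end{proof}

\section{From a Tower to a Cubic Graph}\label{sec:cubic}

We now replace the colors by subgraphs.
The aim is the following lemma.

\begin{lemma}\label{lem:cubic}
There are a finite set $\GG_0$ of connected subcubic graphs of order at least five, and a computable sequence $V_1,V_2,\dots$ of connected subcubic graphs with $|V_e|\ge e+8$, such that the class $\CC$ of connected cubic $\GG_0$-free graphs other than $K_4$ has these properties:
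\begin{enumerate}[label=\textup{(\roman*)}]
\item every member of $\CC$ is planar and $3$-connected;
\item all but finitely many members of $\CC$ conduce $V_e$ if and only if $e\in S$.
\end{enumerate}
\end{lemma}

Number the colors $2,3,\dots,z$.
The \emph{gadget} $\Gamma_i$ consists of two disjoint paths $a_1\dots a_i$ and $b_1\dots b_i$, the \emph{rungs} $a_jb_j$ for $1\le j\le i$, and a \emph{cap} adjacent to $a_1$ and~$b_1$.
The vertices $a_i$ and $b_i$ are its \emph{feet}, and an automorphism exchanges them.
A gadget has exactly one triangle, and each of its edges lies on a cycle of length at most four.

Let $J$ be a colored graph in which each vertex meets at most one vertical and at most two horizontal edges.
The uncolored graph $J^*$ is obtained by replacing each vertex of color $i$ with a copy of $\Gamma_i$, attaching its vertical edge to the cap and its horizontal edges to distinct feet.

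\begin{lemma}\label{lem:local}
There is a finite set $\GG_0$ of connected subcubic graphs of order at least five such that a connected cubic graph other than $K_4$ is $\GG_0$-free if and only if it is $J^*$ for some tower~$J$.
\end{lemma}

\begin{proof}
Let $G$ be a connected cubic graph other than~$K_4$.
Call an edge \emph{inner} if it lies on a cycle of length at most four, and \emph{outer} otherwise.
If $G=J^*$, then a cycle that is not contained in a gadget meets at least three gadgets, each in at least two vertices.
So the inner edges are exactly the edges of the gadgets.
It follows that $G=J^*$ for some tower $J$ if and only if both of the following hold.
\begin{enumerate}[label=(\alph*)]
\item Each component of the spanning subgraph formed by the inner edges is an induced copy of one of $\Gamma_2,\dots,\Gamma_z$. Each outer edge joins two caps or two feet, and no two outer edges join the same two components.
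\item Contracting each copy of $\Gamma_i$ to a vertex of color $i$, and calling the edges between caps vertical, gives a graph that satisfies \ref{T1}--\ref{T3}.
\end{enumerate}

These conditions can be checked within a bounded distance of each vertex.
This is clear for (a) and~\ref{T2}.
For~\ref{T1}, it suffices to check three things: a vertex with a top color lies on a top layer; the horizontal neighbors of a vertex with a bottom color have bottom colors; and every other vertex and its two horizontal neighbors have colors that occur consecutively in a concatenation of blocks of one move.
Indeed, every block has at least three colors, so the colors of two adjacent vertices determine the direction of reading.
Finally, when \ref{T1} holds, consecutive up vertices and consecutive down vertices are at bounded distance along their layer, so \ref{T3} can be checked within a bounded distance too.

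Hence there are an integer $r\ge4$ and a set of \emph{bad} rooted graphs such that $G$ fails (a) or (b) if and only if one of its $r$-balls is bad.
Here the \emph{$r$-ball} at $v$ is the subgraph induced by the vertices at distance at most $r$ from $v$, rooted at~$v$.
We may assume that each bad rooted graph is an $r$-ball of a connected cubic graph other than~$K_4$.
Let $\GG_0$ be the finite set of their underlying graphs.
Each of these is connected and subcubic, and has at least five vertices.

If $G$ is $\GG_0$-free, then it has no bad $r$-ball.
Conversely, suppose $G$ has an induced copy $B$ of a bad $r$-ball, with root~$v$.
Every vertex at distance less than $r$ from $v$ in $B$ has degree three in $B$, and so has no further neighbor in~$G$.
Thus $B$ is the $r$-ball of $G$ at $v$, and $G$ fails (a) or~(b).
\end{proof}

For a positive integer $e$, let $Z_e$ be the colored path $u_0d_0u_1d_1\dots u_{e+1}d_{e+1}$ in which the edges $u_id_i$ are horizontal and the edges $d_iu_{i+1}$ are vertical.
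The vertices $u_i$ and $d_i$ have the marked up and down colors of $\mathsf a$ if $i=0$, of $\mathsf b$ if $1\le i\le e$, and of $\mathsf c$ if $i=e+1$.
Let $V_e=Z_e^*$.

\begin{lemma}\label{lem:read}
Let $J$ be a tower.
Then $J^*$ conduces $V_e$ if and only if the run of $J$ contains the consecutive instructions $\mathsf a\,\mathsf b^e\,\mathsf c$.
\end{lemma}

\begin{proof}
If the run contains these instructions, then the marked vertices of the corresponding layers induce $Z_e$, and so $J^*$ conduces~$V_e$.

Conversely, consider an induced copy of $V_e$ in~$J^*$.
The edges of its gadgets are inner, so each of its gadgets lies in a gadget of~$J^*$.
Since every gadget has exactly one triangle, distinct gadgets of $V_e$ lie in distinct gadgets of $J^*$, and the edges between them are outer.

Suppose a gadget $\Gamma_i$ of $V_e$ lies in a gadget $\Gamma_j$ of~$J^*$.
The two share their triangle.
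As $i\ge2$, they also share their cap, and it follows inductively that the rungs of $\Gamma_i$ are the first $i$ rungs of~$\Gamma_j$.
One foot of $\Gamma_i$ meets an outer edge, so $i=j$.
Thus the copy of $V_e$ comes from a copy of $Z_e$ in $J$, with the same colors and the same kinds of edges.
By Lemma~\ref{lem:tower}, this path passes through successive layers, and their moves are $\mathsf a\,\mathsf b^e\,\mathsf c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cubic}]
Take $\GG_0$ and $V_e$ as above, so that $\CC$ consists of the graphs $J^*$ for towers~$J$.
The graph $J^*$ arises from $J$ by repeatedly replacing a vertex with a triangle.
This operation preserves planarity and 3-connectivity of cubic graphs, so (i) follows from Lemma~\ref{lem:planar}.

Each run $\rho_n$ gives at least one member of $\CC$ and only finitely many, all of order at least~$n$.
By Lemma~\ref{lem:read} and~\eqref{eq:display}, for $n\ge e$ these graphs conduce $V_e$ exactly when $Q(e,n)$ holds.
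This proves~(ii).
\end{proof}

\section{From Cubic Graphs to $k$-Connected Graphs}\label{sec:apex}

To raise the connectivity, we add universal vertices.
Let $\DD$ be the set of connected graphs of order at most ten that have a vertex of degree at least four and no universal vertex.
For $k\ge3$, let
\[
\HH_k=\GG_0\cup\DD\cup\{K_{k+1},\ K_{k-2}\vee\oK_4\}.
\]

\begin{lemma}\label{lem:subcubic}
A connected $\DD$-free graph with no universal vertex is subcubic.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of maximum degree, and suppose that this degree is at least four.
Choose a vertex $w$ at distance two from $v$, and four neighbors $y_1,\dots,y_4$ of $v$ with $y_1$ adjacent to~$w$.
If $y_i$ is adjacent to $w$, then $v$ has a neighbor $z_i\ne y_i$ that is not adjacent to $y_i$, as otherwise $y_i$ would have larger degree than~$v$.
The vertices $v$, $w$, $y_i$, and $z_i$ induce a member of $\DD$, a contradiction.
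\end{proof}

\begin{lemma}\label{lem:apex}
Let $k\ge3$.
For each $G_0\in\CC$, the graph $K_{k-3}\vee G_0$ is $k$-connected and $\HH_k$-free.
Conversely, every $k$-connected $\HH_k$-free graph of order at least $R(k+1,4)$ is of this form.
For $k=3$, the converse holds for all connected graphs of minimum degree at least three.
\end{lemma}

\begin{proof}
The graph $K_{k-3}\vee G_0$ is $k$-connected and has clique number at most~$k$.
No member of $\GG_0\cup\DD$ has a universal vertex, so an induced copy of one would lie in $G_0$, which is impossible.
In an induced copy of $K_{k-2}\vee\oK_4$, the four independent vertices and at least one of their common neighbors would lie in $G_0$, which is impossible as well.

Now let $G$ be $k$-connected and $\HH_k$-free, with $|G|\ge R(k+1,4)$.
Let $U$ be its set of universal vertices, and let $G_0=G-U$.
The graph $G$ has an independent set of size four, which lies in $G_0$, and so $|U|\le k-3$.
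Hence $G_0$ is connected, and it is subcubic by Lemma~\ref{lem:subcubic}.
As $G$ has minimum degree at least $k$, we conclude that $|U|=k-3$ and that $G_0$ is cubic.
Thus $G_0\in\CC$.
When $k=3$, the set $U$ is empty, and we have used only that $G$ is connected and has minimum degree at least three.
\end{proof}

\section{From Many Graphs to Five}\label{sec:five}

In this section, we show that at a suitable connectivity five graphs can do the work of a long list.

\begin{lemma}\label{lem:compress}
Let $\GG$ be a finite set of connected graphs, each with at least one edge, such that every $\GG$-free graph is subcubic, and let $k_0$ be an integer.
From $\GG$ and $k_0$ one can compute an integer $k\ge k_0$, a set $\FF$ of five connected graphs, and a graph $U_0$ of order $k-3$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $U_0\vee G_0$ is $\FF$-free for every $\GG$-free graph $G_0$;
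\item every sufficiently large $k$-connected $\FF$-free graph is $U\vee G_0$ for some graph $U$ of order $k-3$ and some $3$-connected $\GG$-free graph~$G_0$.
\end{enumerate}
\end{lemma}

Here is the idea.
If $|\GG|=n$, then one member of $\FF$ is a join of $n+1$ parts: a star, and a padded copy of each member of~$\GG$.
The connectivity forces $U$ to be nearly as large as $\FF$ permits.
This makes $U$ a join of $n$ graphs, each rich enough to contain any one of the parts.
Consequently, $G_0$ can contain none of them.

We will use the following result.

\begin{theorem}[Erd\H os and Hajnal~\cite{eh}]\label{thm:eh}
For every graph $F$, there is a constant $c>0$ such that every graph of order $N$ that does not conduce $F$ has a clique or an independent set of size at least $e^{c\sqrt{\log N}}$.
\end{theorem}

The \emph{fork} $T_t$ is the tree that consists of a path $vyw$ and $t$ further leaves adjacent to its \emph{center}~$v$.
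Such trees were studied in connection with coloring by Gy\'arf\'as~\cite{gyarfas}.
We first describe the graphs that do not conduce a fork.

\begin{lemma}\label{lem:fork}
Let $G$ be a connected $T_t$-free graph, and let $I$ be an independent set of $2t$ neighbors of a vertex~$v$.
Let $Y$ be the set of vertices with more than $t$ neighbors in $I$, and let $Z=V(G)\setminus(N(v)\cup Y)$.
Then for each component of $G[Z]$, some vertex of $Y$ is complete to it.
In particular, every vertex is at distance at most three from~$v$.
\end{lemma}

\begin{proof}
Note that $v\in Y$.
If a vertex $w\in Z$ had a neighbor $y\in I$, then the path $vyw$ and $t$ non-neighbors of $w$ in $I$ would induce~$T_t$.
So there are no edges between $Z$ and~$I$.

Let $D$ be a component of $G[Z]$, and let $wy$ be an edge with $w\in D$ and $y\notin D$.
Then $y\notin Z\cup I$.
If $y\notin Y$, then $y\in N(v)$, and the path $vyw$ and $t$ non-neighbors of $y$ in $I$ induce~$T_t$.
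So $y\in Y$.
If $y$ is not complete to $D$, then $D$ has an edge $w_1w_2$ such that $y$ is adjacent to $w_1$ but not to~$w_2$.
The path $yw_1w_2$ and $t$ neighbors of $y$ in $I$ then induce $T_t$, a contradiction.
\end{proof}

For a fixed $t$ and for $s\ge2$, let $\lambda_s$ be the supremum of $|G|/\alpha(G)$ over all nonempty $\{K_s,T_t\}$-free graphs~$G$.
Thus $\lambda_2=1$.
This ratio for a graph is at most the largest ratio among its components, so it suffices to take the supremum over connected graphs.

\begin{lemma}\label{lem:ratio}
Let $s\ge3$, and let $G$ be a connected $\{K_s,T_t\}$-free graph.
If some vertex of $G$ has $2t$ independent neighbors, then $|G|\le4\lambda_{s-1}\alpha(G)$.
Consequently, $\lambda_s\le\max\{R(s,2t),4\lambda_{s-1}\}$, and every $\lambda_s$ is finite.
\end{lemma}

\begin{proof}
Use the notation of Lemma~\ref{lem:fork}.
The set $Z$ and the neighborhood of every vertex are $K_{s-1}$-free, so each has size at most $\lambda_{s-1}\alpha(G)$.
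Counting the edges between $Y$ and $I$ gives $t|Y|\le2t\lambda_{s-1}\alpha(G)$.
Since $N(v)$, $Y$, and $Z$ cover $G$, the first assertion follows.
If no vertex has $2t$ independent neighbors, then all degrees are less than $R(s,2t)$, and so $|G|\le R(s,2t)\alpha(G)$.
\end{proof}

Next, we find a place where $\lambda_s$ jumps and where nearly extremal graphs are rich.

\begin{lemma}\label{lem:jump}
For every nonempty graph $F$ and positive integer $n$, there are integers $s\ge5$ and $t\ge3$ such that, with $a=n(s-1)+5$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\lambda_s\ge8|F|a^4\lambda_{s-1}$;
\item every nonempty $\{K_s,T_t\}$-free graph $G$ with $|G|\ge\lambda_s\alpha(G)/2$ conduces~$F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be a sufficiently large multiple of eight, let $t=\sigma^{100}$, and let $N=t^{\sigma/8}$.
In the random graph on $N$ vertices with edge probability $t^{-1/2}$, the expected numbers of copies of $K_\sigma$ and of independent sets of size $t$ are at most
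\[
\bigl(Nt^{-(\sigma-1)/4}\bigr)^{\sigma}\qquad\text{and}\qquad\bigl(Ne^{-\sqrt t/4}\bigr)^{t},
\]
respectively.
Both are less than $1/2$, so some graph of order $N$ has neither.
Such a graph is $T_t$-free, and therefore $\lambda_\sigma\ge N/t\ge t^{\sigma/9}$.

Since $\lambda_2=1$, there is an $s\in\{3,\dots,\sigma\}$ with $\lambda_s\ge t^{1/20}\lambda_{s-1}$.
Take the largest such~$s$.
Then $\lambda_s\ge t^{-\sigma/20}\lambda_\sigma\ge t^{\sigma/20}$.
By Lemma~\ref{lem:ratio}, $\lambda_s\le R(s,2t)\le(2t)^s$, so $s\ge5$.
As $t^{1/20}=\sigma^5$ and $a\le(n+1)\sigma$, assertion (a) holds.

Let $G$ be as in~(b).
We may assume that $G$ is connected.
Since $\lambda_s/2>4\lambda_{s-1}$, Lemma~\ref{lem:ratio} shows that no vertex has $2t$ independent neighbors.
Some vertex has at least $\lambda_s/2-1\ge e^{\sigma}$ neighbors, and its neighborhood has no clique or independent set of size $2t=2\sigma^{100}$.
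By Theorem~\ref{thm:eh}, this neighborhood conduces $F$, as required.
\end{proof}

We can now define the five graphs.
Let $\GG=\{G_1,\dots,G_n\}$ be as in Lemma~\ref{lem:compress}, and let $F=K_{1,4}+G_1+\dots+G_n$.
Given integers $s\ge5$, $t\ge3$, $q\ge1$, and $b\ge4$, put
\[
a=n(s-1)+5,\qquad G_i'=G_i+\oK_q,\qquad H=K_{1,4}\vee G_1'\vee\dots\vee G_n',
\]
and let
\[
\FF=\{K_a,\ K_{b,b},\ T_t,\ K_1\vee(K_s+K_1),\ H\}.
\]
Note that $T_t$, $K_s+K_1$, the graphs $G_i'$, and all edgeless graphs are anticonnected.

Let $m$ be the largest order of a member of~$\FF$.
A graph $U$ is \emph{admissible} if $U\vee\oK_m$ is $\FF$-free.
An admissible graph is $\{K_a,\oK_b,T_t,K_s+K_1\}$-free, and so its order is less than $R(a,b)$.
Let $U_0$ be an admissible graph of maximum order, and let $k=|U_0|+3$.
The quadruple $(s,t,q,b)$ is \emph{good} if $k\ge R(a,2t)$ and every admissible graph of order greater than $k-R(a,2t)$ is a join of $n$ graphs, each of which is $K_s$-free and conduces $F+\oK_q$.

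\begin{lemma}\label{lem:good}
There are good quadruples for which $k$ is arbitrarily large.
\end{lemma}

\begin{proof}
Take $s$ and $t$ from Lemma~\ref{lem:jump}, and write $\lambda=\lambda_s$.
Choose a nonempty $\{K_s,T_t\}$-free graph $W$ with $|W|\ge(1-\frac1{8n})\lambda\alpha(W)$, and let $q=|W|$.
Let $b\ge4q$ be sufficiently large.

First, we bound $k$ from below.
Let $W'$ be the disjoint union of $\lfloor(b-1)/\alpha(W)\rfloor$ copies of $W$, and let $U_1$ be the join of $n$ copies of~$W'$.
We claim that $U_1$ is admissible.
The graph $U_1\vee\oK_m$ has clique number less than~$a$.
Its independent sets of size $b$ lie in $\oK_m$, so it does not conduce~$K_{b,b}$.
It conduces neither $T_t$ nor $K_s+K_1$, since these are anticonnected.
Suppose it conduces~$H$.
Each $G_i'$ is anticonnected and has an edge, so it lies in a copy of~$W'$.
That copy contains no other vertex of $H$, because such a vertex would have more than $q$ neighbors in~$W'$.
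Thus the graphs $G_i'$ occupy all $n$ copies of $W'$, and $K_{1,4}$ lies in $\oK_m$, which is absurd.
This proves the claim.
Hence $k\ge|U_1|\ge(n-\frac18)\lambda b-nq$, and for large $b$ we have
\[
k-R(a,2t)\ge(n-\tfrac14)\lambda b .
\]

Now let $U$ be an admissible graph of order at least $(n-\frac14)\lambda b$, and let $\delta=\lambda_{s-1}b$.
Every $K_{s-1}$-free induced subgraph of $U$ has order at most $\delta$, and every $K_s$-free one has order at most~$\lambda b$.
For a vertex $u$ of $U$, let $M(u)$ consist of $u$ and its non-neighbors.
If $u$ and $v$ are distinct and non-adjacent, then $M(u)\setminus M(v)$ is $K_{s-1}$-free, since a copy of $K_{s-1}$ in it would induce $K_s+K_1$ together with $v$ and~$u$.
So $|M(u)\setminus M(v)|\le\delta$.

Let $A$ be an anticomponent of~$U$.
A shortest path in the complement of $A$ has fewer than $2a$ vertices, because its alternate vertices form a clique of~$U$.
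Therefore $|M(u)\setminus M(v)|\le2a\delta$ for all vertices $u$ and $v$ of~$A$.
Suppose that $A$ has a clique $X$ of size~$s$.
No vertex lies in $M(v)$ for every $v\in X$, and so $|M(u)|\le2as\delta$ for every vertex $u$ of~$A$.
As $u$ ranges over a maximal clique of $A$, the sets $M(u)$ cover~$A$.
Thus $|A|\le2a^3\delta$.
The same bound holds when $A$ is $K_{s-1}$-free.

There are fewer than $a$ anticomponents.
So those whose clique number differs from $s-1$ have at most $2a^4\delta\le\lambda b/4$ vertices in total.
There are at most $n$ others, since $\omega(U)\le a-2<(n+1)(s-1)$.
Each of these has order at most $\lambda b$, and together they have at least $(n-\frac12)\lambda b$ vertices.
Hence there are exactly $n$ of them, say $A_1,\dots,A_n$, and each has order at least $\lambda b/2$.

By Lemma~\ref{lem:jump}(b), each $A_i$ has an induced copy of~$F$.
Neighborhoods in $A_i$ are $K_{s-1}$-free, so this copy and its neighbors account for at most $|F|(\delta+1)\le\lambda b/4$ vertices of~$A_i$.
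At least $\lambda b/4$ vertices remain, and they include an independent set of size at least $b/4\ge q$.
Thus $A_i$ conduces $F+\oK_q$, and in particular~$G_i'$.
A vertex of $U$ outside $A_1,\dots,A_n$ would, with four vertices of $\oK_m$, complete an induced copy of~$H$.
Therefore $U=A_1\vee\dots\vee A_n$, and the quadruple is good.
\end{proof}

With these preparations, we can prove the lemma stated at the start of the section.

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
For each quadruple, a finite search finds $U_0$ and $k$ and decides whether the quadruple is good.
So by Lemma~\ref{lem:good}, we can compute a good quadruple with $k\ge k_0$.

To prove (i), let $G_0$ be $\GG$-free, and hence subcubic.
Since the quadruple is good, $\omega(U_0\vee G_0)\le n(s-1)+4<a$.
Both sides of an induced $K_{b,b}$ would lie in $G_0$, which is impossible.
The anticonnected graphs $T_t$ and $K_s+K_1$ lie neither in $U_0$ nor in~$G_0$.
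Finally, consider an induced copy of $H$ in $U_0\vee G_0$.
Each $G_i'$ lies in~$U_0$.
The four leaves of $K_{1,4}$ lie all in $U_0$ or all in $G_0$, and in the latter case its center lies in~$U_0$.
So the vertices of $H$ in $G_0$ are independent, contradicting the admissibility of~$U_0$.

To prove (ii), let $G$ be a sufficiently large $k$-connected $\FF$-free graph.
Let $L=R(a,b)$, let $m_L=\max\{m,2t+4\}$, and let $m_j=R(a,4m_{j+1})$ for $j=L-1,\dots,1$.
For an independent set $I$, let $U(I)$ be the set of vertices complete to~$I$.
If $|I|\ge m_L$, then $U(I)$ has no independent set of size $b$, and so $|U(I)|<L$.

Since $k\ge R(a,2t)$, every vertex has $2t$ independent neighbors, and $G$ has diameter at most three by Lemma~\ref{lem:fork}.
As $G$ is large, some vertex has degree at least $R(a,m_1)$, and therefore has $m_1$ independent neighbors.
So we may choose an independent set $I$ with $j=|U(I)|$ as large as possible subject to $1\le j<L$ and $|I|\ge m_j$.
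Let $U$ be the subgraph induced by $U(I)$, and let $G_0=G-U(I)$.
The graph $U$ is admissible, because $|I|\ge m$.
Hence $|U|\le k-3$, and $G_0$ is 3-connected.
The choice of $I$ also gives the following.
\begin{equation}\label{eq:max}
\text{No vertex of $G_0$ has $m_{j+1}$ independent neighbors that are all complete to $U(I)$.}
\end{equation}
In particular, each vertex of $G_0$ has fewer than $|I|/4$ neighbors in~$I$.

Suppose that a vertex $u$ of $U$ is not complete to~$G_0$.
Since $G_0$ is connected and contains $I$, it has an edge $ww'$ such that $u$ is adjacent to $w$ but not to~$w'$.
At least $|I|/2-2\ge t$ vertices of $I$ are distinct from and non-adjacent to both $w$ and~$w'$.
Any $t$ of them induce $T_t$ together with the path $uww'$, a contradiction.
Thus $G=U\vee G_0$.

Now~\eqref{eq:max} shows that all degrees in $G_0$ are less than $R(a,m_{j+1})\le m_1$.
As $G_0$ is large, none of its vertices is within distance three of all the others in~$G_0$.
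By Lemma~\ref{lem:fork}, no vertex has $2t$ independent neighbors in $G_0$, and so all degrees in $G_0$ are less than $R(a,2t)$.
Since $G$ has minimum degree at least $k$, it follows that $|U|>k-R(a,2t)$.
The quadruple is good, so $U$ is a join of $n$ graphs, each of which conduces $K_{1,4}$ and every~$G_i'$.

Suppose that $G_0$ conduces some $G_i\in\GG$.
Being large and of bounded degree, it then conduces~$G_i'$.
Placing the other $n$ parts of $H$ in the $n$ factors of $U$ gives an induced copy of $H$ in $G$, a contradiction.
So $G_0$ is $\GG$-free.
It is therefore subcubic, which forces $|U|=k-3$.
\end{proof}

\section{Proving the Main Theorems}\label{sec:proof}

We now combine the preceding sections.
The statement that $\HH$ is $k$-unavoidable has the form ``there is an $N$ such that every $k$-connected graph of order at least $N$ conduces a member of $\HH$,'' so it is~$\Sigma_2$.
To prove $\Sigma_2$-completeness, it suffices to give reductions from~$S$.
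Note that each $V_e$ is anticonnected, because a join of two nonempty graphs with at least eight vertices in total is not subcubic.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\le2$, apply Lemma~\ref{lem:low}.
Let $k\ge3$.
By Lemma~\ref{lem:apex}, apart from finitely many exceptions, the $k$-connected $\HH_k$-free graphs are the graphs $K_{k-3}\vee G_0$ with $G_0\in\CC$.
Such a graph conduces $V_e$ if and only if $G_0$ does.
By Lemma~\ref{lem:cubic}, the set $\HH_k\cup\{V_e\}$ is therefore $k$-unavoidable if and only if $e\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $\GG$ consist of the members of $\GG_0$ and all graphs of order five that have a universal vertex.
Every $\GG$-free graph is subcubic, and the 3-connected $\GG$-free graphs other than $K_4$ are exactly the members of~$\CC$.

For (i), given $e$, apply Lemma~\ref{lem:compress} to $\GG\cup\{V_e\}$ to compute $k$, $\FF$, and~$U_0$.
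If $G_0$ is 3-connected and $|G_0|\ge k$, then $U_0\vee G_0$ is $k$-connected.
So by the two parts of that lemma, $\FF$ is $k$-unavoidable if and only if only finitely many members of $\CC$ are $V_e$-free.
By Lemma~\ref{lem:cubic}, this holds if and only if $e\in S$.

For (ii), apply Lemma~\ref{lem:compress} to $\GG$ itself, with $k_0$ arbitrary.
Let $e\ge k$.
The graph $V_e$ is anticonnected and has more than $k-3$ vertices.
So when $|U|=k-3$, the graph $U\vee G_0$ conduces $V_e$ if and only if $G_0$ does.
As before, it follows that $\FF\cup\{V_e\}$ is $k$-unavoidable if and only if $e\in S$.
The finitely many values $e<k$ do not affect $\Sigma_2$-completeness.
\end{proof}

We end with three consequences.
The first says that, for $k\ge3$, the meaning of ``sufficiently large'' has no computable bound.

\begin{corollary}
Let $k\ge3$.
There is no computable function $f$ such that, whenever $\HH$ is a $k$-unavoidable set of graphs of order at most $h$, every $k$-connected graph of order at least $f(h)$ conduces a member of~$\HH$.
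\end{corollary}

\begin{proof}
Given such a function, a set $\HH$ would fail to be $k$-unavoidable exactly when some $k$-connected $\HH$-free graph has order at least~$f(h)$.
The complement of $S$ would then be recursively enumerable.
\end{proof}

\begin{corollary}
Assume that \textup{ZFC} proves only true statements of arithmetic.
Then there are an integer $k$ and five connected graphs that form a $k$-unavoidable set, although \textup{ZFC} does not prove that they do.
\end{corollary}

\begin{proof}
Otherwise, searching for proofs about the sets constructed for Theorem~\ref{thm:five}(i) would enumerate~$S$.
\end{proof}

The last consequence covers 3-connected planar graphs, 3-edge-connected graphs, and the minimum-degree problem of~\cite{ef}.

\begin{corollary}
Let $\mathscr A$ be a class of connected graphs of minimum degree at least three that contains all $3$-connected planar cubic graphs.
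There is no algorithm that decides, for a finite set $\HH$ of connected graphs, whether only finitely many members of $\mathscr A$ are $\HH$-free.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:cubic}(i) and~\ref{lem:apex}, apart from finitely many exceptions, the $\HH_3$-free members of $\mathscr A$ are the members of~$\CC$.
Now apply Lemma~\ref{lem:cubic}(ii) to the sets $\HH_3\cup\{V_e\}$.
\end{proof}

Our results do not settle whether $k$-unavoidability is decidable for sets of two, three, or four connected graphs.
Nor do they give a small number of graphs when $k=3$, since the argument of Section~\ref{sec:five} needs $k$ to be large.

\begin{thebibliography}{99}

\bibitem{ado} S. Allred, G. Ding, and B. Oporowski. Unavoidable induced subgraphs of large 2-connected graphs. \emph{SIAM J. Discrete Math.}, 37:684--698, 2023. arXiv:2009.12503.

\bibitem{braunfeld} S. Braunfeld. The undecidability of joint embedding and joint homomorphism for hereditary graph classes. \emph{Discrete Math. Theor. Comput. Sci.}, 21(2), 2019.

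\bibitem{bcjo} R. Brignall, H. Choi, J. Jeong, and S. Oum. Deciding whether there are infinitely many prime graphs with forbidden induced subgraphs. \emph{Discrete Appl. Math.}, 257:60--66, 2019.

\bibitem{ct} D. Carter and N. Trotignon. Pathographs and some (un)decidability results. arXiv:2505.19871, 2025.

\bibitem{cdov} C. Chun, G. Ding, B. Oporowski, and D. Vertigan. Unavoidable parallel minors of 4-connected graphs. \emph{J. Graph Theory}, 60:313--326, 2009.

\bibitem{ce} B. Courcelle and J. Engelfriet. \emph{Graph Structure and Monadic Second-Order Logic: A Language-Theoretic Approach}. Cambridge University Press, 2012.

\bibitem{diestel} R. Diestel. \emph{Graph Theory}. Springer, fifth edition, 2017.

\bibitem{effps} Y. Egawa, J. Fujisawa, M. Furuya, M. D. Plummer, and A. Saito. Forbidden triples generating a finite set of 3-connected graphs. \emph{Electron. J. Combin.}, 22(3), 2015.

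\bibitem{ef} Y. Egawa and M. Furuya. Forbidden subgraphs generating a finite set of graphs with minimum degree three and large girth. arXiv:2404.10996, 2024.

\bibitem{eh} P. Erd\H os and A. Hajnal. Ramsey-type theorems. \emph{Discrete Appl. Math.}, 25:37--52, 1989.

\bibitem{fps} J. Fujisawa, M. D. Plummer, and A. Saito. Forbidden subgraphs generating a finite set. \emph{Discrete Math.}, 313:1835--1842, 2013.

\bibitem{gyarfas} A. Gy\'arf\'as. Problems from the world surrounding perfect graphs. \emph{Zastos. Mat.}, 19:413--441, 1987.

\bibitem{minsky} M. L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{oot} B. Oporowski, J. Oxley, and R. Thomas. Typical subgraphs of 3- and 4-connected graphs. \emph{J. Combin. Theory Ser. B}, 57:239--257, 1993.

\bibitem{ramsey} F. P. Ramsey. On a problem of formal logic. \emph{Proc. London Math. Soc.}, 30:264--286, 1930.

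\bibitem{robinson} R. M. Robinson. Undecidable tiling problems in the hyperbolic plane. \emph{Invent. Math.}, 44:259--264, 1978.

\bibitem{soare} R. I. Soare. \emph{Recursively Enumerable Sets and Degrees}. Springer, 1987.

\end{thebibliography}

\end{document}
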